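\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, stmaryrd, amsthm, geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\diverges}{{\uparrow}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\uc}{\leq_{\mathrm{uc}}}
\newcommand{\nc}{\leq_{\mathrm{nc}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title[Minimal Pairs in the Uniform Coarse Degrees]{Randomness and Minimal Pairs\\ in the Uniform Coarse Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we determine how random two sets must be, relative to one another, to guarantee that they form a minimal pair in the uniform coarse degrees. Hirschfeldt, Jockusch, Kuyper, and Schupp proved that mutual weak 3-randomness is enough. They also proved that mutual 2-randomness is not enough in the nonuniform coarse degrees, and asked whether this carries over to the uniform ones. Our first main result is that it does not: any two mutually Martin-L\"of random sets, and indeed any two mutually Schnorr random sets, form a minimal pair in the uniform coarse degrees. Our second main result is that this is sharp among the standard randomness notions. Every set is uniformly coarsely reducible to both members of some mutually weakly 1-random pair, and also to both halves of some computably random set. We conclude by showing that, on the side of category, mutual weak 1-genericity already yields a minimal pair.
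\end{abstract}

\maketitle

\section{Introduction}

Jockusch and Schupp developed the theory of coarse computability in \cite{JS}, following work on generic-case complexity in group theory \cite{KMSS}, as a way to study computations that may err on a negligible set of inputs. A coarse description of a set $A\subseteq\omega$ is a set that differs from $A$ on a set of asymptotic density zero, and $A$ is coarsely computable if one of its coarse descriptions is computable. There are two associated reducibilities. We say that $A$ is nonuniformly coarsely reducible to $B$ if every coarse description of $B$ computes a coarse description of $A$, and that $A$ is uniformly coarsely reducible to $B$ if a single Turing functional performs all of these computations.

In any degree structure that measures information, one expects two sets that are sufficiently random relative to each other to have nothing in common, that is, to form a minimal pair. How much randomness is needed depends on the structure. For the Turing degrees, mutual weak 2-randomness suffices (see \cite{DH}). Mutual Martin-L\"of randomness does not, as Ku\v{c}era \cite{Kucera86} showed that any two $\Delta^0_2$ Martin-L\"of random sets compute a common noncomputable set.

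The corresponding problem for the coarse degrees was taken up by Hirschfeldt, Jockusch, Kuyper, and Schupp in \cite{HJKS}. They showed that mutually weakly 3-random sets form a minimal pair for both coarse reducibilities, and that there are mutually 2-random sets that do not form a minimal pair for the nonuniform one. Thus the nonuniform coarse degrees behave like the Turing degrees, but one jump higher. They left open whether the negative result also holds for uniform coarse reducibility \cite[Open Question 6.3]{HJKS}. The closest subsequent work of which we are aware is a theorem of Cholak, Hirschfeldt, and Igusa (see \cite{CI}), according to which no Martin-L\"of random set lies above the natural copy of a nonzero Turing degree in the uniform coarse degrees. This does not decide the question, since a common lower bound need not be above the copy of any nonzero Turing degree.

The goal of the present article is to answer this question and to locate the threshold for uniform coarse reducibility, which turns out to be lower even than the one for Turing reducibility. We prove that if $X$ is Martin-L\"of random and is weakly 1-random relative to $Y$, then every set that is uniformly coarsely reducible to both $X$ and $Y$ is coarsely computable. It follows that mutually Martin-L\"of random sets always form a minimal pair, so that the answer to the question is negative. With one further argument we obtain the same conclusion for mutually Schnorr random sets. We then show that the result fails badly for mutually weakly 1-random sets and for the two halves of a computably random set, as in either case the pair can have an arbitrary set as a common lower bound. Lastly, we prove an analogue of our main theorem for weak 1-genericity.

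A point worth stressing is how little of the uniformity is used in the positive results. We only need the reduction to succeed on the finite variants of the oracle, a restriction that also appears in \cite{DI} and \cite{CI}. By an effective zero-one law of Bienvenu, Day, Hoyrup, Mezhirov, and Shen \cite{BDHMS}, the finite variants of a Martin-L\"of random set meet every $\Pi^0_1$ class of positive measure. As in \cite{HJKS}, we approximate a common lower bound by taking a vote among oracles. The zero-one law allows $\emptyset'$ to certify the outcome of such a vote without knowing either random set.

The article proceeds as follows. Section~\ref{sec-background} collects the facts about coarse reducibility and algorithmic randomness that we will need. In Section~\ref{sec-tt} we show that a uniform reduction from a random set can be replaced by a truth-table reduction. Section~\ref{sec-main} contains our first main result and several of its consequences. The examples that show this result to be sharp are constructed in Section~\ref{sec-sharp}, and generic sets are treated in Section~\ref{sec-generic}.

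\section{Background}\label{sec-background}

\subsection{Coarse descriptions and reducibilities}

We identify subsets of $\omega$ with elements of $\cs$, and we take all Turing functionals to be $\{0,1\}$-valued. A \emph{truth-table functional} is a Turing functional that is total on every oracle. We write $\llb\sigma\rrb$ for the class of infinite extensions of $\sigma\in\str$, $\lambda$ for the Lebesgue measure, and $\lambda(\PP\mid\sigma)$ for $2^{|\sigma|}\lambda(\PP\cap\llb\sigma\rrb)$.

A set $D$ is a \emph{coarse description} of $A$ if $|(A\triangle D)\cap[0,n)|/n\rightarrow 0$, and $A$ is \emph{coarsely computable} if it has a computable coarse description. We write $A\nc B$ if every coarse description of $B$ computes a coarse description of $A$. We write $A\uc B$ if there is a Turing functional $\Phi$ such that $\Phi^D$ is a coarse description of $A$ (and in particular is total) whenever $D$ is a coarse description of $B$. Two sets form a \emph{minimal pair} for one of these reducibilities if neither is coarsely computable, but every set reducible to both of them is.

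It is convenient to measure density one block at a time. Let $J_k=[2^k-1,2^{k+1}-1)$, so that $|J_k|=2^k$, and let $A[k]\in 2^{J_k}$ be the restriction of $A$ to $J_k$. For $u,v\in 2^{J_k}$, let $d(u,v)$ be the proportion of positions at which $u$ and $v$ differ. We set
\[
d_k(A,B)=d(A[k],B[k])\qquad\text{and}\qquad\delta(A,B)=\limsup_{k} d_k(A,B).
\]
As the block lengths grow geometrically, $D$ is a coarse description of $A$ if and only if $\delta(A,D)=0$. By Hoeffding's inequality, for each $u\in 2^{J_k}$ we have
\begin{equation}\label{eq-ball}
\lambda\{Z : d(Z[k],u)\leq 1/4\}\leq \exp(-2^k/8).
\end{equation}

A set can be approximated arbitrarily well by computable sets, in the sense of $\delta$, without being coarsely computable. However, J.~Miller showed that this cannot happen if $\emptyset'$ is able to find the approximations.

\begin{lem}[Miller, see \cite{HJMS}]\label{lem-miller}
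Suppose that there is a function $f\leq_T\emptyset'$ such that for every $j$, $\varphi_{f(j)}$ is the characteristic function of a set $C_j$ with $\delta(A,C_j)\leq 2^{-j}$. Then $A$ is coarsely computable.
\end{lem}

To keep the article self-contained, we give a proof of this block formulation in the appendix.

\subsection{Randomness and genericity notions}

We refer to \cite{DH} for the standard facts in this subsection. A \emph{Martin-L\"of test relative to $Y$} is a uniformly $\Sigma^0_1(Y)$ sequence of classes $(\UU_n)_{n\in\omega}$ with $\lambda(\UU_n)\leq 2^{-n}$. It is a \emph{Schnorr test relative to $Y$} if in addition the reals $\lambda(\UU_n)$ are uniformly $Y$-computable. A set $X$ is \emph{Martin-L\"of random} (respectively, \emph{Schnorr random}) relative to $Y$ if $X\notin\bigcap_n\UU_n$ for every test of the corresponding kind, and it is \emph{2-random} relative to $Y$ if it is Martin-L\"of random relative to $Y'$. Further, $X$ is \emph{weakly $n$-random} relative to $Y$ if it belongs to no null $\Pi^0_n(Y)$ class. Relative to any oracle, we have
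\[
\text{weakly 3-random}\Rightarrow\text{2-random}\Rightarrow\text{Martin-L\"of random}
\]
and
\[
\text{Martin-L\"of random}\Rightarrow\text{Schnorr random}\Rightarrow\text{weakly 1-random}.
\]
A set is \emph{weakly 1-generic} relative to $Y$ if it has an initial segment in every dense $Y$-c.e.\ set of strings; such a set is also weakly 1-random relative to $Y$. For each of these notions, we say that $X$ and $Y$ have it \emph{mutually} if each has it relative to the other.

No weakly 1-random set is coarsely computable. Indeed, if $C$ is a computable coarse description of $X$, then for some $m$ the set $X$ belongs to the $\Pi^0_1$ class $\{Z:(\forall k\geq m)\ d_k(Z,C)\leq 1/4\}$, which is null by \eqref{eq-ball}.

A \emph{martingale} will be a function $M:\str\rightarrow\mathbb{Q}_{\geq 0}$ such that $M(\varnothing)=1$ and $2M(\sigma)=M(\sigma0)+M(\sigma1)$ for all $\sigma$. Note that $M(\sigma)\leq 2^{|\sigma|}$. A set $Z$ is \emph{computably random} if there is no computable martingale $M$ with $\lim_n M(Z\uh n)=\infty$. (Using $\limsup$ here gives the same notion.) Computable randomness lies between Martin-L\"of and Schnorr randomness.

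\subsection{Finite variants of random sets}

A \emph{finite variant} of $X$ is a set that differs from $X$ in finitely many places. Ku\v{c}era \cite{Kucera85} proved that a $\Pi^0_1$ class of positive measure contains a tail of every Martin-L\"of random set. We will rely on the following counterpart of this result.

\begin{thm}[Bienvenu, Day, Hoyrup, Mezhirov, Shen \cite{BDHMS}]\label{thm-variants}
If $X$ is Martin-L\"of random and $\PP$ is a $\Pi^0_1$ class of positive measure, then some finite variant of $X$ belongs to $\PP$.
\end{thm}

\section{On Uniform Reductions from Random Sets}\label{sec-tt}

In this section, we isolate the feature of uniform reductions that our arguments depend on. Let us say that a functional $\Phi$ \emph{stably describes $A$ from $X$} if $\Phi^{\widetilde X}$ is a coarse description of $A$ for every finite variant $\widetilde X$ of $X$. Since finite variants are coarse descriptions, any functional witnessing $A\uc X$ stably describes $A$ from $X$.

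On the face of it, such a functional need only be total on countably many oracles. When $X$ is random, we can take it to be total on all of them.

\begin{prop}\label{prop-tt}
Let $X$ be Martin-L\"of random. If some Turing functional stably describes $A$ from $X$, then so does some truth-table functional.
\end{prop}

\begin{proof}
Let $\Phi$ stably describe $A$ from $X$. For each $n$, the $\Pi^0_1$ class $\{Z:\Phi^Z(n)\diverges\}$ contains no finite variant of $X$, and so it is null by Theorem~\ref{thm-variants}. We can therefore compute from $n$ a number $t(n)$ such that the clopen class
\[
\mathcal{N}_n=\{Z : \Phi^Z(n)\text{ does not halt within $t(n)$ steps}\}
\]
has measure at most $2^{-n}$. Define $\Gamma^Z(n)=0$ if $Z\in\mathcal{N}_n$, and $\Gamma^Z(n)=\Phi^Z(n)$ otherwise. Then $\Gamma$ is a truth-table functional.

The classes $\bigcup_{n>m}\mathcal{N}_n$ form a Martin-L\"of test. Every finite variant $\widetilde X$ of $X$ is Martin-L\"of random, and hence belongs to only finitely many $\mathcal{N}_n$. Thus $\Gamma^{\widetilde X}$ is a finite variant of $\Phi^{\widetilde X}$, and so it is a coarse description of $A$.
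\end{proof}

We make no claim about the behavior of $\Gamma$ on the other coarse descriptions of $X$, and we will not need one.

\section{Minimal pairs of random sets}\label{sec-main}

We now come to the first main result. Its two hypotheses on $X$ play separate roles. Randomness relative to $Y$ ensures that good computable approximations to $A$ exist, while unrelativized Martin-L\"of randomness ensures that $\emptyset'$ can recognize them.

\begin{thm}\label{thm-main}
Let $X$ be Martin-L\"of random and weakly 1-random relative to $Y$. Suppose that some functional stably describes $A$ from $X$, and that $Y$ computes a coarse description of $A$. Then $A$ is coarsely computable.
\end{thm}

\begin{proof}
By Proposition~\ref{prop-tt}, there is a truth-table functional $\Gamma$ that stably describes $A$ from $X$. Let $B\leq_T Y$ be a coarse description of $A$.

Given a rational $\eps>0$, a string $\sigma$, a number $k$, and $u\in 2^{J_k}$, let
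\[
p^{\sigma,\eps}_k(u)=\lambda\bigl(\{Z : d(\Gamma^Z[k],u)\leq\eps\}\mid\sigma\bigr).
\]
As $\Gamma$ is a truth-table functional, this is a rational number that can be computed from $\eps$, $\sigma$, $k$, and $u$. Let $C^{\sigma,\eps}$ be the set such that, for every $k$, $C^{\sigma,\eps}[k]$ is the lexicographically least $u$ maximizing $p^{\sigma,\eps}_k(u)$. Then $C^{\sigma,\eps}$ is computable, uniformly in $\sigma$ and $\eps$. For $m\in\omega$, consider the $\Pi^0_1$ class
\[
\QQ^{\sigma,\eps}_m=\{Z : (\forall k\geq m)\ d_k(\Gamma^Z,C^{\sigma,\eps})\leq 3\eps\}.
\]
We call the pair $(\sigma,m)$ an \emph{$\eps$-certificate} if $\lambda(\QQ^{\sigma,\eps}_m\mid\sigma)\geq 1/2$. We establish three facts about this notion.

First, \emph{being an $\eps$-certificate is a $\Pi^0_1$ property of $(\sigma,m,\eps)$}. Indeed, it holds exactly when for every $n\geq m$, the clopen class obtained by imposing only the conditions with $m\leq k\leq n$ has measure at least $1/2$ conditional on $\sigma$.

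Second, \emph{if $(\sigma,m)$ is an $\eps$-certificate, then $\delta(A,C^{\sigma,\eps})\leq 3\eps$}. In this case $\QQ^{\sigma,\eps}_m$ has positive measure, so by Theorem~\ref{thm-variants} it contains a finite variant $\widetilde X$ of $X$. Hence $\delta(\Gamma^{\widetilde X},C^{\sigma,\eps})\leq 3\eps$, while $\delta(A,\Gamma^{\widetilde X})=0$ by the choice of $\Gamma$.

Third, \emph{there is an $\eps$-certificate for every rational $\eps>0$}. Both $\Gamma^X$ and $B$ are coarse descriptions of $A$, so there is some $m$ such that $X$ belongs to
\[
\PP=\{Z : (\forall k\geq m)\ d_k(\Gamma^Z,B)\leq\eps\}.
\]
This is a $\Pi^0_1(Y)$ class, and $X$ is weakly 1-random relative to $Y$, so $\lambda(\PP)>0$. By the Lebesgue density theorem, there is a string $\sigma$ with $\lambda(\PP\mid\sigma)>1/2$. For each $k\geq m$ we then have
\[
p^{\sigma,\eps}_k\bigl(C^{\sigma,\eps}[k]\bigr)\geq p^{\sigma,\eps}_k\bigl(B[k]\bigr)\geq\lambda(\PP\mid\sigma)>1/2.
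\]
Two events of probability greater than $1/2$ must intersect. Thus there is some $Z$ for which $\Gamma^Z[k]$ is within $\eps$ of both $C^{\sigma,\eps}[k]$ and $B[k]$, which gives
\[
d_k(B,C^{\sigma,\eps})\leq 2\eps\quad\text{for all }k\geq m.
\]
By the triangle inequality, $\PP\subseteq\QQ^{\sigma,\eps}_m$, and so $(\sigma,m)$ is an $\eps$-certificate.

Now, given $j$, let $\eps=2^{-j}/3$. By the first and third facts, $\emptyset'$ can find an $\eps$-certificate $(\sigma,m)$, uniformly in $j$, and hence an index for the computable set $C_j=C^{\sigma,\eps}$. By the second fact, $\delta(A,C_j)\leq 2^{-j}$. It follows from Lemma~\ref{lem-miller} that $A$ is coarsely computable.
\end{proof}

If $A\uc Y$, then $Y$ computes a coarse description of $A$, since $Y$ is a coarse description of itself. We thus obtain the following.

\begin{cor}\label{cor-pair}
If $Y$ is not coarsely computable, and $X$ is Martin-L\"of random and weakly 1-random relative to $Y$, then $X$ and $Y$ form a minimal pair in the uniform coarse degrees. In particular, this holds whenever $X$ and $Y$ are mutually Martin-L\"of random.
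\end{cor}

This answers Open Question 6.3 of \cite{HJKS} in the negative. Theorem 5.6 of that paper yields mutually 2-random sets $X$ and $Y$ and a set $A\nc X,Y$ that is not coarsely computable. By Corollary~\ref{cor-pair}, no such triple exists when $\nc$ is replaced with $\uc$.

\subsection{Mutually Schnorr random sets}

Theorem~\ref{thm-variants} fails for every set that is not Martin-L\"of random, so it may seem that our method can go no further. However, Corollary~\ref{cor-pair} requires only one of the two sets to be Martin-L\"of random, and for mutually Schnorr random sets this comes for free. The argument is an adaptation of the proof by Nies, Stephan, and Terwijn \cite{NST} that a Schnorr random set of non-high degree is Martin-L\"of random.

\begin{lem}\label{lem-schnorr}
If $X$ and $Y$ are mutually Schnorr random, then at least one of them is Martin-L\"of random.
\end{lem}

\begin{proof}
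Let $(\UU_n)_{n\in\omega}$ be a universal Martin-L\"of test, and let $\UU_{n,s}$ be the clopen class enumerated into $\UU_n$ by stage $s$. Suppose that both $X$ and $Y$ belong to $\bigcap_n\UU_n$. Let $f(n)$ be the least $s$ with $X\in\UU_{n,s}$, and let $g(n)$ be the least $s$ with $Y\in\UU_{n,s}$, so that $f\leq_T X$ and $g\leq_T Y$. By symmetry, we may assume that $f(n)\leq g(n)$ for infinitely many $n$. Then $X$ belongs to each of the classes
\[
\mathcal{V}_m=\bigcup_{n>m}\UU_{n,g(n)}.
\]
These classes are uniformly $\Sigma^0_1(Y)$ and satisfy $\lambda(\mathcal{V}_m)\leq 2^{-m}$. Their measures are uniformly $Y$-computable, because the terms of the union are uniformly $Y$-computable clopen classes and those with $n>r$ have total measure at most $2^{-r}$. Hence $X$ is not Schnorr random relative to $Y$, a contradiction.
\end{proof}

Combining Lemma~\ref{lem-schnorr} with Corollary~\ref{cor-pair}, we have:

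\begin{thm}\label{thm-schnorr}
Any two mutually Schnorr random sets form a minimal pair in the uniform coarse degrees.
\end{thm}

\subsection{Additional examples of minimal pairs}

The set $Y$ in Corollary~\ref{cor-pair} need not be random at all. Recall that a function $f$ is diagonally noncomputable (DNC) if $f(e)\neq\varphi_e(e)$ for all $e$. If $Y$ computes no DNC function, then every Martin-L\"of random set is weakly 1-random relative to $Y$ (see Greenberg and Miller \cite{GM}). This gives the following.

\begin{cor}\label{cor-dnc}
Let $Y$ be a set that is not coarsely computable and computes no DNC function. Then $Y$ forms a minimal pair in the uniform coarse degrees with every Martin-L\"of random set.
\end{cor}

For instance, by Arslanov's completeness criterion, this applies to every Turing incomplete c.e.\ set that is not coarsely computable.

We can also recover the theorem of Cholak, Hirschfeldt, and Igusa mentioned in the introduction. The natural copy $\mathcal{E}(B)$ of a set $B$ in the coarse degrees is a $B$-computable set all of whose coarse descriptions compute $B$. Suppose that $\mathcal{E}(B)\uc X$, where $X$ is Martin-L\"of random. Then every coarse description of $X$ computes $B$, so $B$ is $K$-trivial \cite{HJKS}, and hence $X$ is Martin-L\"of random relative to $B$ \cite{Nies}. By Theorem~\ref{thm-main}, $\mathcal{E}(B)$ is coarsely computable, and so $B$ is computable.

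\section{Weaker Forms of Independence Do Not Suffice}\label{sec-sharp}

There are two natural ways in which one might try to improve Theorem~\ref{thm-schnorr}. One is to pass from Schnorr randomness to weak 1-randomness. The other is to assume only that the join $X\oplus Y$ is Schnorr random, or computably random, as for Martin-L\"of randomness this makes no difference by van Lambalgen's theorem. In this section we show that neither improvement is possible.

In both constructions, initial segments of a given set $A$ are written into the blocks of a set $X$ by means of an error-correcting code. The next lemma takes care of the decoding.

\begin{lem}\label{lem-decode}
Let $E_k\subseteq 2^k\times 2^{J_k}$ be c.e., uniformly in $k$, where $2^k$ denotes the set of strings of length $k$. Suppose that
\begin{itemize}
\item[(i)] $(A\uh k,X[k])\in E_k$ for infinitely many $k$, and
\item[(ii)] for almost all $k$, if $(w,u)\in E_k$ and $d(u,X[k])\leq 1/4$, then $w=A\uh k$.
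\end{itemize}
Then $A\uc X$ and $A\leq_T X$.
\end{lem}

\begin{proof}
To compute $\Phi^D(n)$, search for some $k>n$ and some $(w,u)\in E_k$ such that $d(u,D[k])\leq 1/8$, and output $w(n)$.

Let $D$ be a coarse description of $X$. Choose $m$ so that for all $k\geq m$, we have $d_k(D,X)\leq 1/8$ and the implication in (ii) holds. By (i), the search halts for every $n$. If $n\geq m$, then the pair that is found satisfies $d(u,X[k])\leq 1/4$, so $w=A\uh k$ and $\Phi^D(n)=A(n)$. Thus $\Phi^D$ is a finite variant of $A$. This shows that $A\uc X$, and taking $D=X$ shows that $A\leq_T X$.
\end{proof}

For the rest of the section, fix $k_0\geq 1$ such that
\begin{equation}\label{eq-k0}
2^{(k+1)^2+1}\exp(-2^k/8)<2^{-k-1}\quad\text{for all }k\geq k_0.
\end{equation}

\subsection{Mutually weakly 1-random sets}

For the first construction, a fixed computable code is sufficient.

\begin{thm}\label{thm-kurtz}
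For every set $A$, there are mutually weakly 1-random sets $X$ and $Y$ such that $A\uc X$ and $A\uc Y$.
\end{thm}

\begin{proof}
We use the Hadamard code. Identify $J_k$ with the set of strings of length $k$, and for such a string $w$, let $h(w)\in 2^{J_k}$ send $x$ to the inner product of $w$ and $x$ modulo $2$. Distinct strings of length $k$ have codewords at distance exactly $1/2$. Let $E_k=\{(w,h(w)) : |w|=k\}$.

Call $u\in 2^{J_k}$ \emph{admissible} if either $k<k_0$, or $d(u,h(w))>1/4$ for every $w\neq A\uh k$ of length $k$. The codeword $h(A\uh k)$ is admissible, and by \eqref{eq-ball} and \eqref{eq-k0}, the proportion of inadmissible elements of $2^{J_k}$ is less than $2^{-k-1}$. Let $\TT$ be the closed class of all $Z$ such that $Z[k]$ is admissible for every $k$. As $\prod_k(1-2^{-k-1})>0$, every nonempty relatively open subset of $\TT$ has positive measure.

Let $\UU_e^Y$ denote the $e$-th $\Sigma^0_1(Y)$ class. For each $e$, the sets
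\[
\mathcal{O}_e=\{(X,Y)\in\TT^2 : X\in\UU_e^Y\}\quad\text{and}\quad\mathcal{O}_e^*=\{(X,Y)\in\TT^2 : Y\in\UU_e^X\}
\]
are open in $\TT^2$, so their boundaries are nowhere dense in $\TT^2$. Moreover, the class of $Z\in\TT$ such that $Z[k]=h(A\uh k)$ for infinitely many $k$ is a dense $G_\delta$ subset of $\TT$. By the Baire category theorem, there are $X$ and $Y$ in this class such that $(X,Y)$ lies in none of these boundaries. By Lemma~\ref{lem-decode}, $A\uc X$ and $A\uc Y$.

Suppose that $X\notin\UU_e^Y$. Then $(X,Y)$ is not in the closure of $\mathcal{O}_e$, so some neighborhood of $X$ in $\TT$ is disjoint from $\UU_e^Y$. This neighborhood has positive measure, and hence the complement of $\UU^Y_e$ is not null. Therefore $X$ is weakly 1-random relative to $Y$. The same argument with $\mathcal{O}_e^*$ shows that $Y$ is weakly 1-random relative to $X$.
\end{proof}

\subsection{The halves of a computably random set}

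A computably random set cannot contain Hadamard codewords in infinitely many blocks. We will therefore choose the codewords only after seeing how the martingales bet. Recall that a function is \emph{dominant} if it eventually exceeds every computable function, and that by Martin's theorem a set computes a dominant function if and only if it has high Turing degree.

\begin{thm}\label{thm-cr}
For every set $A$ and every dominant function $g$, there is a computably random set $X\oplus Y\leq_T A\oplus g$ such that $A\uc X$, $A\uc Y$, and $A\leq_T X$.
\end{thm}

\begin{proof}
Let $\ell_k=2(2^k-1)$, so that the first $\ell_k$ bits of $X\oplus Y$ consist of the blocks $X[j]$ and $Y[j]$ for $j<k$. Let $(M_e)_{e\in\omega}$ be an effective list of all programs for partial functions from $\str$ to $\mathbb{Q}_{\geq 0}$, in which each program is repeated infinitely often. We say that $M_e$ is \emph{$k$-ready} if it is defined on all strings of length at most $\ell_{k+1}$ and satisfies the martingale conditions there. This is a $\Sigma^0_1$ property. For a finite set $S$ of indices, let
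\[
N_S=\sum_{e\in S}2^{-e-\ell_{e+1}}M_e.
\]

A \emph{plan of level $k$} is a tuple $p=(w,S_0,\dotsc,S_k)$, where $w$ is a string of length $k$ and $S_j\subseteq[0,j)$ for each $j$. There are at most $2^{(k+1)^2}$ plans of level $k$. For $k\geq 1$, we write $p^-=(w\uh(k-1),S_0,\dotsc,S_{k-1})$.

We define a partial computable map that sends a plan $p$ of level $k$ to a string $z(p)$ of length $\ell_{k+1}$, and at the same time we enumerate sets $E_k$ and $E_k^*$. If $k<k_0$, let $z(p)$ consist of zeros. The remaining plans are treated one at a time, by dovetailing. A plan $p=(w,S_0,\dotsc,S_k)$ with $k\geq k_0$ is treated once $\sigma=z(p^-)$ has been defined and $M_e$ has been seen to be $k$-ready for every $e\in S_k$. We then take the least pair $u,v\in 2^{J_k}$ such that
\begin{itemize}
\item[(a)] $N_{S_k}(\sigma^\frown(u\oplus v))\leq(1+2^{-k})N_{S_k}(\sigma)$, and
\item[(b)] $d(u,u')>1/4$ and $d(v,v')>1/4$ for every pair $u',v'$ that was chosen earlier for a plan of level $k$,
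\end{itemize}
where $u\oplus v$ is the string obtained by interleaving $u$ and $v$. Such a pair exists. By Markov's inequality, the proportion of pairs satisfying (a) is at least $1-(1+2^{-k})^{-1}\geq 2^{-k-1}$, while by \eqref{eq-ball} and \eqref{eq-k0}, the proportion violating (b) is less than $2^{-k-1}$. We set $z(p)=\sigma^\frown(u\oplus v)$, and we enumerate $(w,u)$ into $E_k$ and $(w,v)$ into $E_k^*$. Note that this procedure uses neither $A$ nor $g$.

Now let $S_k$ be the set of all $e<k$ such that, for every $j$ with $e<j\leq k$, the program $M_e$ is seen to be $j$-ready within $g(j)$ steps. Let $p_k=(A\uh k,S_0,\dotsc,S_k)$. By induction on $k$, each string $z(p_k)$ is defined and extends its predecessor. Let $X\oplus Y$ be the union of these strings, which is computable from $A\oplus g$. For every $k\geq k_0$ we have $(A\uh k,X[k])\in E_k$, and by (b), no other pair in $E_k$ has its second component within $1/4$ of $X[k]$. The same is true of $Y$ and $E_k^*$. Thus Lemma~\ref{lem-decode} provides the required reductions.

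It remains to show that $X\oplus Y$ is computably random. Let $c_k=N_{S_k}(z(p_k))$. For $k\geq k_0$ we have $S_k\subseteq S_{k-1}\cup\{k-1\}$, and if $k-1\in S_k$, then $M_{k-1}(z(p_{k-1}))\leq 2^{\ell_k}$. Hence by (a),
\[
c_k\leq(1+2^{-k})\,N_{S_k}(z(p_{k-1}))\leq(1+2^{-k})\bigl(c_{k-1}+2^{-(k-1)}\bigr),
\]
and so the sequence $(c_k)_{k\in\omega}$ is bounded.

Let $M$ be a computable martingale, and fix a program for it. The time needed to see that this program is $j$-ready is a computable function of $j$, so it is at most $g(j)$ for almost all $j$. Since the program occurs infinitely often in our list, there is some $e$ such that $M_e=M$ and $e\in S_k$ for all $k>e$. For these $k$ we have $M(z(p_k))\leq 2^{e+\ell_{e+1}}c_k$. Therefore $M$ does not tend to infinity along $X\oplus Y$.
\end{proof}

We can now say exactly where such examples occur in the Turing degrees.

\begin{cor}
For a Turing degree $\mathbf{b}$, the following are equivalent.
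\begin{itemize}
\item[(i)] $\mathbf{b}$ is high.
\item[(ii)] $\mathbf{b}$ contains a computably random set $X\oplus Y$ such that $X$ and $Y$ do not form a minimal pair in the uniform coarse degrees.
\item[(iii)] $\mathbf{b}$ contains a Schnorr random set $X\oplus Y$ such that $X$ and $Y$ do not form a minimal pair in the uniform coarse degrees.
\end{itemize}
\end{cor}

\begin{proof}
For (i)$\rightarrow$(ii), take $B\in\mathbf{b}$ and let $A=\bigcup_{k\in B}J_k$, so that $A\equiv_T B$. Every coarse description of $A$ computes a finite variant of $B$ by taking the majority on each block, so $A$ is not coarsely computable. Now apply Theorem~\ref{thm-cr} with a dominant function $g\leq_T B$. The implication (ii)$\rightarrow$(iii) is immediate. For (iii)$\rightarrow$(i), if $X\oplus Y$ is Schnorr random and not high, then it is Martin-L\"of random \cite{NST}. By van Lambalgen's theorem, $X$ and $Y$ are then mutually Martin-L\"of random, and they form a minimal pair by Corollary~\ref{cor-pair}.
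\end{proof}

\section{A Variant for Generic Sets}\label{sec-generic}

The proof of Theorem~\ref{thm-main} has a counterpart for category. Here no zero-one law is needed, as every set has a finite variant in every cylinder. In contrast with Theorem~\ref{thm-kurtz}, the weakest standard level of genericity is enough.

\begin{thm}\label{thm-generic}
Let $X$ be weakly 1-generic relative to $Y$. Suppose that some functional stably describes $A$ from $X$, and that $Y$ computes a coarse description of $A$. Then $A$ is coarsely computable.
\end{thm}

\begin{proof}
Let $\Phi$ stably describe $A$ from $X$, and let $B\leq_T Y$ be a coarse description of $A$. For a string $\sigma$, let $X_\sigma$ be the result of replacing the first $|\sigma|$ bits of $X$ with $\sigma$. Define $C^\sigma[k]$ by searching for some $\tau\succeq\sigma$ such that $\Phi^\tau$ is defined on all of $J_k$, and setting $C^\sigma[k]=\Phi^\tau[k]$. The search halts because $\Phi^{X_\sigma}$ is total, so $C^\sigma$ is computable, uniformly in $\sigma$.

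This time, call $(\sigma,m)$ an $\eps$-certificate if
\[
d(\Phi^\tau[k],\Phi^\rho[k])\leq 2\eps
\]
whenever $k\geq m$, $\tau$ and $\rho$ extend $\sigma$, and both $\Phi^\tau$ and $\Phi^\rho$ are defined on all of $J_k$. This is a $\Pi^0_1$ property. If it holds, then by taking $\rho$ to be a long initial segment of $X_\sigma$ we see that $d_k(C^\sigma,\Phi^{X_\sigma})\leq 2\eps$ for all $k\geq m$, and so $\delta(A,C^\sigma)\leq 2\eps$.

To see that an $\eps$-certificate exists for each rational $\eps>0$, choose $m$ such that $d_k(\Phi^X,B)\leq\eps$ for all $k\geq m$. Let $W$ be the set of strings $\tau$ such that, for some $k\geq m$, $\Phi^\tau$ is defined on all of $J_k$ and $d(\Phi^\tau[k],B[k])>\eps$. Then $W$ is $Y$-c.e.\ and contains no initial segment of $X$, so it is not dense. If $\sigma$ has no extension in $W$, then $(\sigma,m)$ is an $\eps$-certificate by the triangle inequality.

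Given $j$, the oracle $\emptyset'$ can thus find a $2^{-j-1}$-certificate $(\sigma,m)$, and with it an index for the set $C^\sigma$, which satisfies $\delta(A,C^\sigma)\leq 2^{-j}$. By Lemma~\ref{lem-miller}, $A$ is coarsely computable.
\end{proof}

As weakly 1-generic sets are not coarsely computable, we conclude:

\begin{cor}
Any two mutually weakly 1-generic sets form a minimal pair in the uniform coarse degrees.
\end{cor}

\newpage
\appendix
\section{Proof of Lemma~\ref{lem-miller}}

By the limit lemma, there is a computable approximation $(f_s)_{s\in\omega}$ to $f$. We define a computable set $C$ one block at a time.

Given $k$, search for some $s\geq k$ such that for every $j\leq k$, the function $\varphi_{f_s(j)}$ halts within $s$ steps, with a value in $\{0,1\}$, on every element of $J_k$. Every sufficiently large $s$ has this property, so the search halts. Let $u_0,\dotsc,u_k\in 2^{J_k}$ be the resulting blocks. Let $m\leq k$ be greatest such that
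\begin{equation}\label{eq-cauchy}
d(u_i,u_{i'})\leq 2^{2-i}\quad\text{whenever } i\leq i'\leq m,
\end{equation}
noting that $m=0$ satisfies this condition. We set $C[k]=u_m$.

Now fix $j$. For all sufficiently large $k\geq j$ and all $i\leq j$, we have $f_s(i)=f(i)$ for every $s\geq k$, and also $d_k(A,C_i)\leq 2^{1-i}$. For such $k$ we have $u_i=C_i[k]$ for $i\leq j$, and so for $i\leq i'\leq j$,
\[
d(u_i,u_{i'})\leq 2^{1-i}+2^{1-i'}\leq 2^{2-i}.
\]
Hence $m\geq j$, and \eqref{eq-cauchy} gives
\[
d_k(A,C)\leq d(A[k],u_j)+d(u_j,u_m)\leq 2^{1-j}+2^{2-j}.
\]
As $j$ was arbitrary, $\delta(A,C)=0$, and so $C$ is a computable coarse description of $A$. \qed

\end{document}
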